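\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem*{criterion}{Embedding Criterion}
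\newtheorem*{bound}{Tangent Bound}

\begin{document}

\title[Hilbert schemes of Schubert varieties]{Hilbert schemes and unobstructed deformations of Schubert varieties in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Schubert variety in a variety of complete or partial flags of $k^n$, where $k$ is algebraically closed of any characteristic. The subvarieties with the same cycle class as $X$ form a connected component $\HH$ of the Hilbert scheme. We prove that $\HH$ is smooth and irreducible, however singular $X$ may be, and we compute its dimension. We describe $\HH$ as a fibration over a variety of configurations of subspaces. The fibers are products of projective spaces and of varieties built from pure spinors, such as varieties of complete skew forms. We deduce that the deformations of $X$ as an abstract variety are unobstructed.
\end{abstract}

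\maketitle

\section*{Introduction and statement of the main results}

This article is about the families in which a Schubert variety can move. Let $k$ be an algebraically closed field of arbitrary characteristic, $V=k^n$ with basis $e_1,\ldots,e_n$, and $G=GL(V)$. We write $[a]=\{1,\ldots,a\}$ and $E_a=\langle e_1,\ldots,e_a\rangle$. Let $Y$ be the variety of complete flags $W_\bullet$ of $V$. For $w\in S_n$ we put $w[m]=\{w(1),\ldots,w(m)\}$ and $r(m,a)=|w[m]\cap[a]|$, and we consider the Schubert variety
$$X_w=\{W_\bullet\in Y \mid \dim(W_m\cap E_a)\geq r(m,a)\text{ for all }m,a\}.$$
Its dimension is the number of inversions of $w$. Let $\HH_w$ be the connected component of the Hilbert scheme of $Y$ containing $[X_w]$. It follows from a theorem of Brion that the points of $\HH_w$ are exactly the subvarieties of $Y$ with the class of $X_w$ (Lemma \ref{fixed}). The same construction applies to Schubert varieties in Grassmannians and in the other partial flag varieties.

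\begin{question}
What is the scheme $\HH_w$? Is it irreducible, and does every first-order deformation of a Schubert variety come from an actual family?
\end{question}

Interest in the representatives of a Schubert class goes back to the smoothing problem of Borel and Haefliger (\cite{BH,HRT}). The problem of describing the space of all effective cycles in a given class is formulated by Bryant in \cite[\S 1.2.2]{Bry}. Over $\mathbb{C}$, the following is known:
\begin{itemize}
\item Bryant described these cycles for several Schubert classes of Grassmannians and their multiples, notably in small dimension or codimension. In Hermitian symmetric spaces, the Schubert classes whose multiples are represented only by sums of Schubert varieties are classified in \cite{RT,CR}, after work of Walters, Bryant and Hong.
\item A Schubert class is \emph{rigid} if all its representatives are Schubert varieties. Coskun classified the rigid classes of Grassmannians, and used hyperplane sections to deform the others (\cite{Co}).
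\item Liu, Sheshmani and Yau classified the rigid classes of all flag varieties of type $A$ (\cite{LSY}). Ding and Li proved that classes of smooth Schubert varieties are rigid in types $A$, $D$ and $E$ (\cite{DL}).
\end{itemize}
Thus one knows when $\HH_w$ consists of a single $G$-orbit. To our knowledge, the literature does not determine its components, its dimension or its scheme structure in general, even for Grassmannians. We answer the Question for all flag varieties of $GL_n$; the other Lie types are not treated here.

We need some notation. Let $\tau=w^{-1}$, with the conventions $\tau(0)=0$ and $\tau(n+1)=n+1$.
\begin{itemize}
\item A \emph{node} is an element of $D=\{a\in[n-1]\mid \tau(a)<\tau(a+1)\}$. For a node $a$, let $a^\dn=\max\{v<a\mid\tau(v)<\tau(a)\}$. Let $a^\up$ be the smallest $v\in(a,n)$ with $\tau(v)<\tau(a)<\tau(v+1)$, or $n$ if there is none.
\item A node $a$ is \emph{flexible} if $2\leq a\leq n-2$ and $\tau(a+2)<\tau(a)<\tau(a+1)<\tau(a-1)$. We then put
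$$a^-=\max\{v<a\mid \tau(v)<\tau(a+1)\},\qquad a^+=\min\{v>a\mid\tau(v+1)>\tau(a)\},$$
so that $a^-\leq a-2$ and $a^+\geq a+2$, and we put
$$\kappa_a=\sum_{q\geq2}\binom{a-a^-}{q}\binom{a^+-a}{q}.$$
The set of non-flexible nodes is denoted $D^\circ$.
\item Two flexible nodes $a$ and $a+2$ are \emph{linked} if $\tau(a)<\tau(a+3)$. A \emph{run} is a maximal sequence $R=(a_1,\ldots,a_l)$ of flexible nodes in which $a_{j+1}=a_j+2$ is linked to $a_j$. We put $R^-=a_1^-$ and $R^+=a_l^+$. These two integers lie in $D^\circ\cup\{0,n\}$ (Lemma \ref{runs}).
\item For $a,b\in D\cup\{0,n\}$, we write $a\to b$ if $a<b$ and $\tau(a)<\tau(b+1)$. Let
$$\FF_w=\Big\{(F_a)\in\prod_{a\in D}\Gr(a,V)\ \Big|\ F_a\subset F_b\text{ whenever }a\to b\Big\},$$
where $F_0=0$ and $F_n=V$. Let $\BB_w$ be the image of $\FF_w$ in $\prod_{a\in D^\circ}\Gr(a,V)$.
\end{itemize}
The flexible nodes and the order generated by $\to$ appear, in another notation, in the rigidity criterion of \cite{LSY}.

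Next, let $\alpha,\beta\geq2$ and $l\geq1$, and let $U$ be a vector space of dimension $\alpha+\beta+2(l-1)$. We define a subvariety
$$\Sp_{\alpha,l}(U)\subset\Pj(\Lambda^{\alpha}U)\times\Pj(\Lambda^{\alpha+2}U)\times\cdots\times\Pj(\Lambda^{\alpha+2l-2}U).$$
For $l=1$ it is the whole of $\Pj(\Lambda^\alpha U)$. For $l\geq2$, consider the pure spinors $u=\exp(\omega)$ if $\alpha$ is even, and $u=x\wedge\exp(\omega)$ if $\alpha$ is odd, where $\omega\in\Lambda^2U$ and $x\in U$. Then $\Sp_{\alpha,l}(U)$ is the closure of the set of points $([u_\alpha],\ldots,[u_{\alpha+2l-2}])$ given by their homogeneous components, when these are non-zero. For a run $R=(a_1,\ldots,a_l)$ we write $\Sp_R=\Sp_{a_1-R^-,\,l}$.

Let $\MM_w\to\BB_w$ be the Zariski locally trivial fibration whose fiber over $F$ is $\prod_R\Sp_R(F_{R^+}/F_{R^-})$. We embed it in
$$\PP=\prod_{a\in D}\Pj(\Lambda^aV)$$
as follows. The point $(F,(c^R)_R)$ goes to $c=(c_a)$, where $c_a=\det F_a$ for $a\in D^\circ$, and $c_{a_j}=\det F_{R^-}\wedge c^R_j$ for $R=(a_1,\ldots,a_l)$. Finally, we write $(W)^r$ for the $r$-th power of the ideal of $\Lambda V$ generated by a subspace $W$. Each $c\in\PP$ defines a closed subscheme
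$$X(c)=\{W_\bullet\in Y\mid c_a\in(W_m)^{r(m,a)}\text{ for all }a\in D\text{ and }\tau(a)\leq m<\tau(a+1)\}.$$

\begin{maintheorem}
Let $w\in S_n$.
\begin{enumerate}
\item The Hilbert scheme $\HH_w$ is a smooth irreducible projective variety of dimension
$$\delta(w)=\sum_{a\in D}(a-a^\dn)(a^\up-a)+\sum_{a\ \mathrm{flexible}}\kappa_a.$$
\item The map $c\mapsto X(c)$ is a $G$-equivariant isomorphism $\MM_w\cong\HH_w$.
\item If $X_w$ is the preimage of a Schubert variety $X'$ of a partial flag variety $Y'$, then the connected component of $[X']$ in the Hilbert scheme of $Y'$ is isomorphic to $\HH_w$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}
Every Schubert variety $X'$ of a flag variety of $GL_n$ has unobstructed deformations as an abstract variety. If $X_w$ is its preimage in $Y$, the base of its miniversal deformation is smooth of dimension $\delta(w)-\dim\Fl(D;V)$, where $\Fl(D;V)$ is the variety of flags with dimensions in $D$.
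\end{maincorollary}

For instance, $\HH_{4231}=\Pj^5$ is the space of hyperplane sections of $\Gr(2,4)$, and $\HH_{3412}=\Pj^3\times\Pj^3$. The staircase partition $(l,l-1,\ldots,1)$ in $\Gr(l+1,2l+2)$ gives a single run, and the Hilbert scheme is $\Sp_{2,l}(k^{2l+2})$. This is the variety of complete skew forms (\cite{Be,Th}), and its general point corresponds to a Lagrangian Grassmannian. The link between complete skew forms and the spinor variety is due to Thaddeus (\cite[\S 11]{Th}).

The proof involves no obstruction space. Let $B\subset G$ be the group of upper triangular matrices. The point $[X_w]$ is the only $B$-fixed point of $\HH_w$, so smoothness can be tested there, by comparing the tangent space with the dimension of a known family. This fixed-point test is the one given for invariant Hilbert schemes in \cite[\S 1.2]{Te}. We use it in the following form.

\begin{criterion}
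Let $\MM\subset\PP$ be a $G$-stable closed subvariety such that $\dim X(c)\geq\dim X_w$ for general $c\in\MM$. Then the $X(c)$ form a flat family over $\MM$, and the induced morphism $\MM\to\HH_w$ is a closed immersion. If moreover $\dim\MM\geq\dim T_{[X_w]}\HH_w$, then it is an isomorphism and $\HH_w$ is smooth.
\end{criterion}

The second ingredient comes from a study of the torus weights of the tangent space.

\begin{bound}
For every $w\in S_n$, we have $\dim T_{[X_w]}\HH_w\leq\delta(w)$.
\end{bound}

It then remains to bound $\dim X(c)$ from below for $c\in\MM_w$. We do this first when $D$ is a single run, and we reduce the general case to that one.

The Embedding Criterion is proved in Section \ref{gen} and the Tangent Bound in Section \ref{tan}. Section \ref{elem} deals with a single run; there we also show that $\Sp_{\alpha,l}$ is an iterated blow-up of $\Sp_{\alpha,2}$. Arbitrary permutations are treated in Section \ref{arb}. Partial flag varieties and the Corollary are treated in Section \ref{par}.

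\section{Generalities on Hilbert schemes of Schubert varieties}\label{gen}

\subsection{}\label{prelim}
Varieties are integral, and $T\subset B$ is the diagonal torus. We use the following facts about a Schubert variety $X'$ in a flag variety $Y'$ of $G$. For (F1) and (F2) see \cite[Chapter 3]{BK}, and for (F3) see \cite{Fu}.
\begin{itemize}
\item[(F1)] If $L$ is a globally generated line bundle on $Y'$, then $H^0(Y',L)\to H^0(X',L)$ is onto and $H^q(X',L)=0$ for $q>0$.
\item[(F2)] Images and preimages of $X'$ under the projections $\pi$ between flag varieties are Schubert varieties, and $R\pi_*\OO_{X'}=\OO_{\pi(X')}$. The image of $X_w$ in $\Gr(m,V)$ is given by the conditions $\dim(W\cap E_a)\geq r(m,a)$.
\item[(F3)] The ideal sheaf $\II$ of $X_w$ is $\sum_{m,a}\JJ_{m,a}$, where $\JJ_{m,a}$ is generated by the minors of size $m-r(m,a)+1$ of $W_m\to V/E_a$.
\end{itemize}
For $J\subset[n]$, let $e_J\in\Lambda^{|J|}V$ be the corresponding monomial and $p_J$ the dual Pl\"ucker coordinate.

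\begin{lemma}\label{ideals}
(1) The ideal $\JJ_{m,a}$ is generated by the $p_J$ with $|J|=m$ and $|J\cap[a]|<r(m,a)$. It is also the ideal of the condition $e_{[a]}\in(W_m)^{r(m,a)}$.

(2) If $w(m+1)\leq a$, then $\JJ_{m,a}\subset\JJ_{m+1,a}$. Otherwise $\JJ_{m+1,a}\subset\JJ_{m,a}$.
\end{lemma}

\begin{proof}
(1) Over a local $k$-algebra, let $W$ and $E$ be direct summands of $V$ of ranks $m$ and $a$, and let $r\geq1$. We claim that $\Lambda^mW\subset(E)^r$ if and only if the minors of size $m-r+1$ of $W\to V/E$ vanish. The ``if'' part is Laplace's expansion. Conversely, contraction with a linear form sends $(E)^r$ into $(E)^{r-1}$, so $r-1$ contractions give $\Lambda^{m-r+1}W\subset(E)$. This proves the claim and the first assertion. These minors generate the Fitting ideal of $V/(W+E)$ of index $n-m-a+r-1$. It is symmetric in $W$ and $E$, whence the second assertion.

(2) In the first case, we compare the minors of a given size of a matrix and of a submatrix. In the second case, the size increases by one when a column is added, and we expand.
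\end{proof}

We put $D_m=\{a\in D\mid\tau(a)\leq m<\tau(a+1)\}$, the set of $a\in[n-1]$ with $a\in w[m]$ and $a+1\notin w[m]$. Cutting $[n]$ after each element of $D_m$ divides it into intervals, the \emph{$m$-blocks}. Inside a block, the elements of $w[m]$ come last. Only the first block can be contained in $w[m]$, and only the last one can be disjoint from $w[m]$. Directly from the definitions,
\begin{equation}\label{neighbours}
a^\dn,\ a^\up\in D_{\tau(a)-1}\cup\{0,n\}\qquad\text{for all }a\in D.
\end{equation}

An $m$-subset $J$ is \emph{admissible} if $|J\cap[a]|\geq r(m,a)$ for all $a\in D_m$; the same inequality then holds for every $a$. It is \emph{tight} if it has as many elements as $w[m]$ in each block. By (F2), $p_J$ vanishes on $X_w$ if and only if $J$ is not admissible. The non-admissible $p_J$ with $|J|=m$ generate the ideal $\II_m=\sum_{a\in D_m}\JJ_{m,a}$. It contains every $\JJ_{m,a}$, and $\II=\sum_m\II_m$.

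\subsection{}
We now turn to the action of $B$.

\begin{lemma}\label{fixed}
The point $[X_w]$ lies in the closure of every $G$-orbit of $\HH_w$. The closed points of $\HH_w$ are exactly the subvarieties of $Y$ with the class of $X_w$.
\end{lemma}

\begin{proof}
The cycle class and the Hilbert polynomial are constant on $\HH_w$. Let $[Z]\in\HH_w$ be fixed by $B$. The cycle of $Z$ is a combination of Schubert varieties, so it equals $X_w$. Thus $Z\supset X_w$, and $Z=X_w$ because the Hilbert polynomials agree. Borel's fixed-point theorem gives the first assertion. Geometric integrality is an open condition in flat projective families, so every point of $\HH_w$ is a variety.

Conversely, a subvariety whose class is a multiplicity-free sum of Schubert classes degenerates flatly to a reduced union of Schubert varieties (\cite[Theorem 1]{Bri}). So a subvariety with the class of $X_w$ lies in $\HH_w$.
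\end{proof}

The same proof works in a partial flag variety. Note that the $G$-translates of any neighbourhood of $[X_w]$ cover $\HH_w$.

Similarly, $c^0=([e_{[a]}])_{a\in D}$ is the only $B$-fixed point of $\PP$, so it lies in the closure of every orbit. The $X(c)$ are the fibers of a $G$-stable closed subscheme $\XX\subset\PP\times Y$. By Lemma \ref{ideals} we have $X(c^0)=X_w$ as schemes. Semicontinuity gives
\begin{equation}\label{upper}
\dim X(c)\leq\dim X_w\qquad\text{for all }c\in\PP.
\end{equation}

\begin{proof}[Proof of the Embedding Criterion]
By semicontinuity, $\dim X(c)\geq\dim X_w$ for every $c\in\MM$. Let $c$ tend to $c^0$ along a curve in its orbit. The flat limit of $X(c)$ is a closed subscheme of $X(c^0)=X_w$ of full dimension, hence equals $X_w$. So all the $X(c)$ have the same Hilbert polynomial. As $\MM$ is reduced, the family is flat, and we get an equivariant morphism $f:\MM\to\HH_w$.

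For $a\in D$, choose $m$ with $a\in D_m$. Let $K_a\subset\Lambda^aV$ be the space of vectors lying in $(W_m)^{r(m,a)}$ for all $W_\bullet\in X_w$. The scheme $f^{-1}([X_w])$ is contained in $\prod_a\Pj(K_a)$. Now $K_a$ is a $B$-module. If it were larger than $ke_{[a]}$, it would contain $e_{[a-1]\cup\{a+1\}}$. But this monomial is not in $(W_m)^{r(m,a)}$ when $W_m$ is the coordinate subspace indexed by $w[m]$. Thus $f^{-1}([X_w])$ is a reduced point. Being proper, $f$ is a closed immersion over a neighbourhood of $[X_w]$, and hence everywhere.

Suppose finally that $\dim\MM\geq\dim T_{[X_w]}\HH_w$. Then the local ring of $\HH_w$ at $[X_w]$ is regular of dimension $\dim\MM$, so it equals the local ring of $\MM$. Thus $\HH_w$ is smooth and equal to $\MM$ near $[X_w]$, and hence everywhere.
\end{proof}

\section{Tangent space to $\HH_w$ at the fixed point}\label{tan}

\subsection{}
In this section we prove the Tangent Bound. We put $X=X_w$ and
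$$\TT=T_{[X]}\HH_w=\Hom_{\OO_Y}(\II,\OO_X).$$
Let $L_m$ be the $m$-th Pl\"ucker line bundle. By (F1), the admissible $p_K$ with $|K|=m$ span $H^0(X,L_m)$, and their $T$-weights are distinct. Twisting $\varphi\in\TT$ by $L_m$ gives a linear map $\varphi_m$ from the span of the non-admissible $p_J$ to $H^0(X,L_m)$. We have $\varphi_m=0$ if and only if $\varphi(\II_m)=0$, so the $\varphi_m$ determine $\varphi$.

It follows that each $T$-weight of $\TT$ is given by two disjoint non-empty sets $A,C\subset[n]$ with $|A|=|C|$, in such a way that the elements of the weight space $\TT_{A,C}$ satisfy
\begin{equation}\label{weight}
\varphi_m(p_J)\in k\,p_{J-C+A}\ \text{ if }C\subset J\text{ and }A\cap J=\emptyset,\qquad\varphi_m(p_J)=0\ \text{ otherwise}.
\end{equation}
Here $-$ and $+$ denote removal and addition of elements.

\subsection{Study of one map $\varphi_m$}
Let $K$ be a tight $m$-subset. Where $p_K\neq0$, the space $W_m$ has a basis $e_i+\sum_{j\notin K}x_{ij}e_j$, $i\in K$. The function $p_J/p_K$ is, up to sign, the minor of $(x_{ij})$ with rows $K\setminus J$ and columns $J\setminus K$. We call $x_{ij}=\pm p_{K-i+j}/p_K$ \emph{normal} if the block of $i$ comes strictly before that of $j$.

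In this chart, the image of $X$ in $\Gr(m,V)$ is the linear space on which the normal coordinates vanish. So the normal coordinates generate $\II_m$ there, and the other coordinates are algebraically independent on $X$.

\begin{lemma}\label{one}
Let $\varphi\in\TT_{A,C}$ with $\varphi_m\neq0$.
\begin{enumerate}
\item The set $A$ lies in one $m$-block, and $C$ lies in a later one. If $|A|\geq2$, the block of $A$ has exactly one element in $w[m]$, and the block of $C$ has exactly one element outside $w[m]$.
\item Let $i\in A$ and $j\in C$. There is a tight set $K$ with $i\in K$ and $j\notin K$. For any such $K$, we have $\varphi(x_{ij})\neq0$, and $\varphi$ kills the other normal coordinates. In particular, the map $\psi\mapsto\psi_m$ has rank one on $\TT_{A,C}$.
\item If $|A|\geq2$, the blocks of $A$ and $C$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a non-admissible $J$ such that $J-C+A$ is admissible. An admissible set avoids a block disjoint from $w[m]$, and contains a block contained in $w[m]$. So every block meeting $A$ meets $w[m]$, and no block meeting $C$ is contained in $w[m]$.

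For every tight $K$, some normal coordinate $x_{i'j'}$ is not killed by $\varphi$. By \eqref{weight},
\begin{equation}\label{small}
A\cap K\subset\{i'\}\qquad\text{and}\qquad C\setminus K\subset\{j'\}.
\end{equation}
Hence no tight set contains two elements of $A$ or omits two elements of $C$. This gives (1), the order of the two blocks being forced by the existence of $J$. Assertion (2) follows from (1), \eqref{small} and \eqref{weight}.

For (3), choose $i,j,K$ as in (2), so that $K\cap A=\{i\}$ and $C\setminus K=\{j\}$. Suppose that some block lies strictly between those of $A$ and $C$. It contains elements $i'\in K$ and $j'\notin K$. The minor
$$\Delta=x_{ij}x_{i'j'}-x_{ij'}x_{i'j}=\pm p_{K-i-i'+j+j'}/p_K$$
lies in $\II_m$. Since $x_{ij'}$ and $x_{i'j}$ are both normal, $\varphi(\Delta)=x_{i'j'}\varphi(x_{ij})$.

By \eqref{weight}, $\varphi(x_{ij})$ is a non-zero multiple of the minor with rows $C-j$ and columns $A-i$. Likewise, $\varphi(\Delta)$ is a multiple of the minor with rows $C-j+i'$ and columns $A-i+j'$. No entry of the latter minor is normal, so on $X$ it is a generic determinant of size $|A|\geq2$. It is therefore not divisible by $x_{i'j'}$, a contradiction.
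\end{proof}

\subsection{Weights with $|A|\geq2$}

\begin{proposition}\label{big}
If $|A|\geq2$, then $\dim\TT_{A,C}$ is at most the number of flexible nodes $a$ with $A\subset(a^-,a]$ and $C\subset(a,a^+]$.
\end{proposition}

\begin{proof}
Let $\varphi\in\TT_{A,C}$ with $\varphi_m\neq0$, and let $a\in D_m$ separate the blocks of $A$ and $C$. We claim that $\varphi_{m'}\neq0$ whenever $a\in D_{m'}$. These $m'$ form an interval, so we may assume that $\{m,m'\}=\{\mu,\mu+1\}$. Then $v=w(\mu+1)$ differs from $a$ and $a+1$.

By Lemma \ref{one}(2), $\varphi(\JJ_{m,a})\neq0$. This proves the claim if $\JJ_{m,a}\subset\JJ_{m',a}$. By Lemma \ref{ideals}(2), two cases remain:
$$\text{(a)}\ \ m=\mu+1\text{ and }v<a;\qquad\qquad\text{(b)}\ \ m=\mu\text{ and }v>a+1.$$
In both, Lemma \ref{one}(1) shows that $v$ lies outside the $m$-blocks of $A$ and $C$. Take $i\in A$ and $j\in C$, and let $\sigma$ be the permutation exchanging $i$ with $a$, and $j$ with $a+1$. The sets $w[\mu]$ and $w[\mu+1]$ agree on $[i,j]$, so $\sigma$ preserves both the $\mu$-blocks and the $(\mu+1)$-blocks. Hence $K=\sigma(w[\mu])$ and $K'=K+v$ are tight, contain $i$ and omit $j$.

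Let $x$ and $x'$ be the coordinates attached to $K$ and $K'$. The inclusion $W_\mu\subset W_{\mu+1}$ gives
$$x_{ij}=x'_{ij}+x_{iv}\,x'_{vj}.$$
In case (a), $x'_{vj}$ is normal, and $\varphi$ kills it by Lemma \ref{one}(2). In case (b), the same holds for $x_{iv}$. Thus $\varphi(x_{ij})=\varphi(x'_{ij})$, and the claim follows.

We now apply Lemma \ref{one} to the two extreme values of $m'$. For $m'=\tau(a+1)-1$, it gives $\tau(u)>\tau(a+1)$ for $\min A\leq u<a$. For $m'=\tau(a)$, it gives $\tau(u)<\tau(a)$ for $a+1<u\leq\max C$. Both ranges are non-empty. So $a$ is flexible, $A\subset(a^-,a]$ and $C\subset(a,a^+]$.

Consequently the map $\varphi\mapsto(\varphi_{\tau(a)})_a$, where $a$ runs over the nodes of the statement, is injective on $\TT_{A,C}$. Each of its components has rank at most one.
\end{proof}

\subsection{Weights with $|A|=1$}

\begin{proposition}\label{root}
The dimension of $\TT_{\{i\},\{j\}}$ is at most the number of nodes $a$ with $a^\dn<i\leq a<j\leq a^\up$.
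\end{proposition}

\begin{proof}
Let $\Omega$ be the set of $m$ such that $D_m$ meets $[i,j)$. Let $\xi\in\TT_{\{i\},\{j\}}$ be induced by the vector field of the elementary matrix $e_i\mapsto e_j$. For $m\in\Omega$, there is a tight $K$ with $i\in K$ and $j\notin K$, and $\xi_m(p_{K-i+j})=\pm p_K$. Hence $\xi(\JJ_{m,a})\neq0$ for all $a\in D_m\cap[i,j)$.

Let $\varphi\in\TT_{\{i\},\{j\}}$. By Lemma \ref{one}, $\varphi_m=0$ for $m\notin\Omega$, and $\varphi_m=\lambda_m\xi_m$ with $\lambda_m\in k$ for $m\in\Omega$. We claim that $\lambda_m=\lambda_{m+1}$ if $m,m+1\in\Omega$. It is enough to find an ideal $\JJ\subset\II_m\cap\II_{m+1}$ with $\xi(\JJ)\neq0$.

If $D_m\cap D_{m+1}$ contains some $a\in[i,j)$, we take the smaller of $\JJ_{m,a}$ and $\JJ_{m+1,a}$. Otherwise, let $v=w(m+1)$. Since $D_m\setminus D_{m+1}\subset\{v-1\}$ and $D_{m+1}\setminus D_m\subset\{v\}$, we have
$$D_m\cap[i,j)=\{v-1\}\qquad\text{and}\qquad D_{m+1}\cap[i,j)=\{v\}.$$
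Then $v$, $v+1$ and $j$ lie in one $m$-block, and $v,v+1\notin w[m]$. So there is a tight $m$-subset $K$ containing $i$ and omitting both $v$ and $j$. We have $p_{K-i+j}\in\JJ_{m,v}\subset\JJ_{m+1,v}$, and we take $\JJ=\JJ_{m,v}$. This proves the claim.

So $\dim\TT_{\{i\},\{j\}}$ is at most the number of $m\in\Omega$ with $m-1\notin\Omega$. For such an $m$, the integer $a=w(m)$ is a node in $[i,j)$, and $D_{m-1}$ does not meet $[i,j)$. By \eqref{neighbours}, $a^\dn<i$ and $a^\up\geq j$.
\end{proof}

Summing Propositions \ref{big} and \ref{root} over all pairs $(A,C)$ gives the Tangent Bound.

\section{Case of a single run}\label{elem}

\subsection{}
We call a permutation \emph{elementary} if its nodes form a single run. The goal of this section is the following result.

\begin{proposition}\label{elementary}
Let $w$ be elementary, with run $R$. Then $\Sp_R(V)$ is smooth. The restriction $\XX_R$ of $\XX$ to $\Sp_R(V)$ is irreducible, and its codimension in $\Sp_R(V)\times Y$ is
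$$d_R:=\#\{(j,j')\mid 1\leq j\leq j'\leq l,\ \tau(a_j)<\tau(a_{j'}+1)\}.$$
\end{proposition}

We define $d_R$ by the same formula for any run of any permutation. We begin with the shape of such a run.

\begin{lemma}\label{runs}
Let $R=(a_1,\ldots,a_l)$ be a run of a permutation $w$.
\begin{enumerate}
\item We have $a_j^+=a_{j+1}$ and $a_{j+1}^-=a_j$ for $j<l$, and $R^\pm\in D^\circ\cup\{0,n\}$. Moreover $R^-\to a_1\to\cdots\to a_l\to R^+$.
\item In the word $w(1)\cdots w(n)$, the letters of $(R^-,R^+]$ appear in three successive groups. The first is $[a_l+2,R^+]$, in some order. The second is a shuffle of $(a_l,\ldots,a_1)$ and $(a_l+1,\ldots,a_1+1)$ in which each $a_j$ precedes $a_j+1$. The third is $(R^-,a_1-1]$, in some order.
\end{enumerate}
\end{lemma}

\begin{proof}
For a flexible node $a$, the definitions give
\begin{equation}\label{shape}
\tau(u)>\tau(a+1)\ \text{ for }a^-<u<a,\qquad\tau(u)<\tau(a)\ \text{ for }a+1<u\leq a^+,
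\end{equation}
together with $\tau(a^-)<\tau(a+1)$ and $\tau(a^++1)>\tau(a)$. Hence $a^\pm\in D\cup\{0,n\}$ and $a^-\to a\to a^+$. If $a$ and $a+2$ are linked, then $\tau(a)<\tau(a+3)<\tau(a+1)$, so $a^+=a+2$ and $(a+2)^-=a$.

If $b=a^+$ is flexible, then $\tau(b-1)>\tau(b+1)>\tau(a)$. By \eqref{shape}, $b=a+2$, and it is linked to $a$. If $b=a^-$ is flexible, then $\tau(b+2)<\tau(b)<\tau(a+1)$. By \eqref{shape}, $b=a-2$, and it is linked to $a$. So (1) follows from the maximality of $R$. Assertion (2) follows from \eqref{shape} and the flexibility of the $a_j$.
\end{proof}

Suppose that $w$ is elementary. Then $R^-=0$, $R^+=n$, and the first and third groups are decreasing. The only non-inversions of $w$ are then the pairs $(a_j,a_{j'}+1)$ counted by $d_R$. So $X_w$ has codimension $d_R$ in $Y$.

\subsection{The varieties $\Sp_{\alpha,l}$}
For $\omega\in\Lambda^2U$, let $\omega^{(q)}$ be its $q$-th divided power, whose coordinates are the Pfaffians of size $2q$. In every characteristic, $\exp(\omega)=\sum_q\omega^{(q)}$ satisfies $\exp(\omega+\omega')=\exp(\omega)\wedge\exp(\omega')$, and $\exp(\omega)=1+\omega$ if $\omega$ is decomposable. We put $N=\dim U=\alpha+\beta+2(l-1)$.

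\begin{proposition}\label{model}
For $l\geq2$, the variety $\Sp_{\alpha,l}(U)$ is smooth of dimension $\binom N2-1$. For $l\geq3$, the projection $\Sp_{\alpha,l}(U)\to\Sp_{\alpha,l-1}(U)$ is the blow-up along the locus where the last component is decomposable, and this locus is smooth.
\end{proposition}

\begin{proof}
Write $U=U_1\oplus\cdots\oplus U_{l+1}$, with summands of dimensions $\alpha,2,\ldots,2,\beta$. Choose a basis of each summand, and let $\epsilon_i\in\det U_i$ be the product of its elements. Let $S$ be the affine space of parameters
$$\theta\in\Lambda^2U_1^*,\qquad t_2,\ldots,t_{l-1}\in k,\qquad\eta\in\Lambda^2U_{l+1}.$$
We put $s_2=1$, $s_{i+1}=s_it_i$ and
$$u=\big(\exp(\theta)\lrcorner\,\epsilon_1\big)\wedge\exp(s_2\epsilon_2+\cdots+s_l\epsilon_l+s_l\eta).$$
Each $s_i$ divides the next one, so $u_{\alpha+2j-2}$ is divisible by $s_2\cdots s_j$. Let $c_j$ be the quotient. It is polynomial in the parameters, and its coefficient on $\epsilon_1\cdots\epsilon_j$ is $1$ (we omit the wedge signs). Modulo terms of degree at least $2$ in the parameters, and for $1<j<l$,
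\begin{equation}\label{linear}
c_1\equiv\epsilon_1+(\theta\lrcorner\,\epsilon_1)\epsilon_2,\quad c_j\equiv\epsilon_1\cdots\epsilon_{j-1}(\epsilon_j+t_j\epsilon_{j+1}),\quad c_l\equiv\epsilon_1\cdots\epsilon_{l-1}(\epsilon_l+\eta).
\end{equation}

Let $\UU$ be the group of $g\in GL(U)$ such that $g-1$ maps each $U_i$ into $\bigoplus_{i'>i}U_{i'}$. Let $\mathbb{A}\subset\prod_j\Pj(\Lambda^{\alpha+2j-2}U)$ be the affine space where the coefficients of the $\epsilon_1\cdots\epsilon_j$ are non-zero. We obtain a morphism
$$\psi_l:\UU\times S\to\mathbb{A},\qquad(g,\theta,t,\eta)\mapsto([gc_j])_j.$$
Its differential at the origin is injective. Indeed, the Lie algebra of $\UU$ maps isomorphically onto the tangent space of the flag variety, which involves the monomials differing from $\epsilon_1\cdots\epsilon_j$ in one basis vector. By \eqref{linear}, $S$ maps injectively into the span of those differing in two.

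Let $\mathbb{G}_m$ act on $U_i$ with weight $i$, on $\UU$ by conjugation, and on $S$ with weight $2$. Then $\psi_l$ is equivariant, and all weights of its source and target are positive. By the graded Nakayama lemma, $\psi_l$ is a closed immersion.

For general $\theta$, there is a basis $(f_i)$ of $U_1$ in which $\exp(\theta)\lrcorner\,\epsilon_1$ is proportional to $\prod_i(1+f_{2i-1}f_{2i})$, multiplied by $f_\alpha$ if $\alpha$ is odd. So $u$ is proportional to some $\exp(\omega)$, or to some $x\wedge\exp(\omega)$. Hence $\psi_l$ maps into $\Sp_{\alpha,l}(U)$. Now
$$\dim\UU=\tbinom N2-\tbinom\alpha2-\tbinom\beta2-(l-1),\qquad\dim S=\tbinom\alpha2+\tbinom\beta2+l-2.$$
On the other hand $\dim\Sp_{\alpha,l}(U)\leq\binom N2-1$, because its general point depends only on $[\omega]$, or only on $[x]$ and $[\omega\bmod x]$. Therefore $\psi_l$ is an isomorphism onto $\Sp_{\alpha,l}(U)\cap\mathbb{A}$. This open set contains the Borel-fixed point, so its $GL(U)$-translates cover $\Sp_{\alpha,l}(U)$. This proves the first assertion.

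Let $l\geq3$. For $\Sp_{\alpha,l-1}(U)$ we merge the last two summands, and we call $\tilde\eta\in\Lambda^2(U_l\oplus U_{l+1})$ the last parameter. The component $c_{l-1}$ equals $\epsilon_1\cdots\epsilon_{l-1}$ if and only if $\tilde\eta=0$. It involves no monomial differing from $\epsilon_1\cdots\epsilon_{l-1}$ in exactly one basis vector. So it is decomposable if and only if $\tilde\eta=0$, and the center is smooth.

In the charts $\psi_l$ and $\psi_{l-1}$, the projection is given by $\tilde\eta=t_{l-1}\,h(\epsilon_l+\eta)$. Here $h$ is the component of $g$ in the subgroup $\Hom(U_l,U_{l+1})$ of $\UU$, and the other coordinates are unchanged. The map $(h,\eta)\mapsto h(\epsilon_l+\eta)$ is an isomorphism onto the affine hyperplane where the coefficient of $\epsilon_l$ is $1$. So we have a standard chart of the blow-up. By equivariance, the projection lifts to an \'etale, proper and birational morphism to the blow-up, which is then an isomorphism.
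\end{proof}

For a run $R$, let $\Fl_R$ be the variety of flags of dimensions $a_1-R^-,\ldots,a_l-R^-$ in a space of dimension $R^+-R^-$. Then
\begin{equation}\label{dimS}
\dim\Sp_R=\dim\Fl_R+\sum_{a\in R}\kappa_a.
\end{equation}
For $l=1$ this is Vandermonde's identity. For $l\geq2$, Lemma \ref{runs}(1) shows that the $\kappa_{a_j}$ are $\binom\alpha2,1,\ldots,1,\binom\beta2$. Their sum is $\dim S$, while $\dim\Fl_R=\dim\UU$.

\subsection{Proof of Proposition \ref{elementary}}
We have $\alpha=a_1$ and $\beta=n-a_l$. The variety $\Sp_R(V)$ is a projective space if $l=1$, and it is smooth by Proposition \ref{model} otherwise. It suffices to show that $X(c)$ has codimension at most $d_R$ for general $c\in\Sp_R(V)$. Indeed, by the Embedding Criterion and Lemma \ref{fixed}, $\XX_R$ is then flat over $\Sp_R(V)$, with integral fibers of codimension $d_R$.

If $l=1$, then $d_R=1$. The only condition is the vanishing of $c_\alpha$ in the line $\Lambda^\alpha(V/W_\beta)$, which defines a divisor.

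Let $l\geq2$ and $h=\lceil\alpha/2\rceil$, and let $c$ come from a pure spinor $u$. If $\alpha$ is even, put $\tilde V=V$ and $\tilde\omega=\omega$. If $\alpha$ is odd, put $\tilde V=V\oplus ke_0$ and $\tilde\omega=\omega+e_0\wedge x$. Then $\dim\tilde V=2h+\beta+2l-2$, and $c_{a_j}$ is $\tilde\omega^{(h+j-1)}$ in the even case, or its coefficient of $e_0$ in the odd case. Let $y(m)=\#\{j\mid\tau(a_j)>m\}$. Consider the closed set $Z\subset Y$ of flags such that
\begin{equation}\label{rank}
\text{the image $\omega_m$ of $\tilde\omega$ in $\Lambda^2(\tilde V/W_m)$ has rank at most $2(h-1+y(m))$}
\end{equation}
for all $m\geq\beta-1$.

We first check that $Z\subset X(c)$. If $a_j\in D_m$, then $m\geq\beta$ and $r(m,a_j)=j-y(m)$ by Lemma \ref{runs}(2). By \eqref{rank}, $\tilde\omega=\omega'+\omega''$, where $\omega''\in(W_m)$ and $\omega'^{(q)}=0$ for $q\geq h+y(m)$. Since $\omega''^{(q)}\in(W_m)^q$, we get $\tilde\omega^{(h+j-1)}\in(W_m)^{j-y(m)}$, as required.

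We now build the flags of $Z$ one step at a time. For $m=\beta-1$, the space $\tilde V/W_m$ has odd dimension $2h+2l-1$, so \eqref{rank} is automatic. Suppose that $W_m$ satisfies \eqref{rank}. If $w(m+1)$ is not a node, every $W_{m+1}\supset W_m$ satisfies it too.

Suppose that $w(m+1)=a_j$, so that $y(m)=j$. Choose a subspace $Q\subset\tilde V/W_m$ of dimension $2(h-1+j)\geq2$ with $\omega_m\in\Lambda^2Q$. The intersection $Q\cap(V/W_m)$ is non-zero. Any line in it is a suitable choice for $W_{m+1}/W_m$, because the quotient of $Q$ by this line has odd dimension. We have $m=\beta-1+(l-j)+z$, where $z$ is the number of $j'>j$ with $\tau(a_{j'}+1)<\tau(a_j)$. Hence $Q$ has codimension
$$l-j+1-z=\#\{j'\geq j\mid\tau(a_j)<\tau(a_{j'}+1)\}$$
in $\tilde V/W_m$. Summing over $j$, we find that $Z$ has codimension at most $d_R$. \qed

\section{Case of an arbitrary permutation}\label{arb}

In this section we prove parts (1) and (2) of the Theorem, by applying the Embedding Criterion to $\MM_w$.

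\subsection{Dimension of $\MM_w$}

\begin{lemma}\label{tower}
The variety $\FF_w$ is an iterated Grassmann bundle of dimension $\sum_{a\in D}(a-a^\dn)(a^\up-a)$. Moreover, $\MM_w$ is a $G$-stable closed subvariety of $\PP$ of dimension at least $\delta(w)$.
\end{lemma}

\begin{proof}
We choose the subspaces $F_a$ in increasing order of $\tau(a)$. Let $b$ be a node with $\tau(b)<\tau(a)$. If $b<a$, then $b\to a$, and either $b=a^\dn$ or $b\to a^\dn$, since $\tau(a)\leq\tau(a^\dn+1)$. If $a\to b$, then $\tau(b)<\tau(a)<\tau(b+1)$, and either $b=a^\up$ or $a^\up\to b$. Also $a^\dn\to a\to a^\up$ and $a^\dn\to a^\up$. So the only constraint on $F_a$ is that it lie between the nested subspaces $F_{a^\dn}\subset F_{a^\up}$, which have already been chosen. This proves the first assertion.

It follows that $\BB_w$ and $\MM_w$ are projective varieties. The map $\MM_w\to\PP$ is a closed immersion, because $\det F_{R^-}\otimes\Lambda^{a-R^-}(F_{R^+}/F_{R^-})$ is a subbundle of $\Lambda^aV$. By Lemma \ref{runs}(1), the fibers of $\FF_w\to\BB_w$ embed in $\prod_R\Fl_R$. Together with \eqref{dimS}, this gives $\dim\MM_w\geq\dim\FF_w+\sum_a\kappa_a=\delta(w)$.
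\end{proof}

\subsection{The conditions at the non-flexible nodes}
Consider the locally closed set
$$\ZZ=\{(c,W_\bullet)\in\MM_w\times Y\mid\dim(W_m\cap F_a)=r(m,a)\text{ for all $m$ and all }a\in D^\circ\},$$
where $F\in\BB_w$ is the image of $c$. It contains the point $z^0$ formed by $c^0$ and the coordinate flag of $w$.

\begin{lemma}\label{Z}
The set $\ZZ$ is irreducible, of dimension at least $\dim\MM_w+\dim X_w+\sum_Rd_R$.
\end{lemma}

\begin{proof}
Define $\ZZ_m$ in the same way, using only $W_1\subset\cdots\subset W_m$; thus $\ZZ_0=\MM_w$. For $a\in D^\circ\cup\{n\}$, the spaces $\bar F_a=(F_a+W_m)/W_m$ form a vector bundle of rank $a-r(m,a)$ on $\ZZ_m$. Let $v=w(m+1)$. A point of $\ZZ_{m+1}$ is a point of $\ZZ_m$ together with a line of $V/W_m$ that lies in $\bar F_a$ for $a\geq v$, and not in $\bar F_a$ for $a<v$.

Let $b\leq n$ be the smallest integer such that $b\geq v$, $\tau(b+1)>m+1$, and $b$ is not a flexible node. We claim that $\tau(b)\leq m+1$. Otherwise $b>v$, and $b-1$ is flexible by minimality. Then $\tau(b-1)>\tau(b+1)>m+1$, so $b-1>v$ and $b-2$ is flexible too. But two consecutive integers are never both flexible. This proves the claim, and so $b\in D^\circ\cup\{n\}$.

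We show that $\bar F_b\subset\bar F_a$ for every $a\in D^\circ\cup\{n\}$ with $a\geq v$. If $\tau(a+1)>m+1$, then $a=b$ or $b\to a$, and we are done. Otherwise, let $a'>a$ be minimal with $\tau(a'+1)>m+1$. Then $[a,a']\subset w[m+1]$, so $a'\in D^\circ\cup\{n\}$ and $a\to a'$. As $v\leq a$, we have $(a,a']\subset w[m]$. So $\bar F_a\subset\bar F_{a'}$ have the same rank and coincide, and the first case applies to $a'$.

Hence $\ZZ_{m+1}$ is a non-empty open subset of the projective bundle $\Pj(\bar F_b)$ over $\ZZ_m$. Its relative dimension is
$$\#\{u\leq b\mid\tau(u)>\tau(v)\}.$$
We sum over $m$. The terms $u<v$ count the inversions of $w$. If $v=a_j$ belongs to a run $R$, then $b\geq a_l+2$, since $[a_j,a_l+1]$ does not meet $D^\circ\cup\{n\}$. So the terms $u=a_{j'}+1$ with $j'\geq j$ also occur, and they contribute $d_R$ in total.
\end{proof}

\subsection{Reduction to a single run}

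\begin{proposition}\label{reduction}
For general $c\in\MM_w$, we have $\dim X(c)\geq\dim X_w$.
\end{proposition}

\begin{proof}
Let $R$ be a run and $N=R^+-R^-$. Take the subword of $w$ described in Lemma \ref{runs}(2), sort its first and third groups in decreasing order, and subtract $R^-$ from each letter. We get an elementary permutation $w_R\in S_N$, whose run is the shift of $R$ and has the same number $d_R$. Let $\XX_R\subset\Sp_R(k^N)\times Y_N$ be the set given by Proposition \ref{elementary}, where $Y_N$ is the variety of complete flags of $k^N$.

Put $\mu(m)=r(m,R^+)-r(m,R^-)$, and let $a\in R$. When $m$ runs over $[\tau(a),\tau(a+1))$, the integer $\mu(m)$ runs over the analogous interval for the node $a-R^-$ of $w_R$. For these $m$, Lemma \ref{runs}(2) gives
\begin{equation}\label{shift}
w_R[\mu(m)]=\{u-R^-\mid u\in w[m],\ R^-<u\leq R^+\}.
\end{equation}

Near the image of $c^0$ in $\BB_w$, choose a trivialization $F_{R^+}/F_{R^-}\cong k^N$ that is the standard one at that point. On $\ZZ$, the image $\bar W_m$ of $W_m\cap F_{R^+}$ in this quotient has constant dimension $\mu(m)$, and these images form a complete flag. Doing this for all runs, we obtain on a neighbourhood $\ZZ'\subset\ZZ$ of $z^0$ a morphism
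$$\rho:\ZZ'\to\prod_R\big(\Sp_R(k^N)\times Y_N\big).$$
By \eqref{shift}, $\rho(z^0)\in\prod_R\XX_R$. By Proposition \ref{elementary}, the target of $\rho$ is smooth, and $\prod_R\XX_R$ is irreducible of codimension $\sum_Rd_R$. So its preimage $\ZZ''$ is non-empty, of codimension at most $\sum_Rd_R$ in $\ZZ'$. Lemma \ref{Z} gives
$$\dim\ZZ''\geq\dim\MM_w+\dim X_w.$$

Finally, $\ZZ''$ is contained in $\XX$. For $a\in D^\circ$, the required conditions hold by the definition of $\ZZ$. Let $a=a_j\in R$ lie in $D_m$. By \eqref{shift}, we have $c_j^R\in(\bar W_m)^{r(m,a)-r(m,R^-)}$. Since $\det F_{R^-}\subset(W_m)^{r(m,R^-)}$, we get
$$c_a=\det F_{R^-}\wedge c_j^R\in(W_m)^{r(m,a)}.$$
By \eqref{upper}, the fibers of $\ZZ''\to\MM_w$ have dimension at most $\dim X_w$. So a component of maximal dimension dominates $\MM_w$, with fibers of dimension $\dim X_w$.
\end{proof}

By Proposition \ref{reduction}, Lemma \ref{tower} and the Tangent Bound, $\MM_w$ satisfies all the hypotheses of the Embedding Criterion. Hence $\MM_w\cong\HH_w$ is smooth, and
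$$\delta(w)\leq\dim\MM_w=\dim T_{[X_w]}\HH_w\leq\delta(w).$$
This proves parts (1) and (2) of the Theorem. It also shows that $\BB_w$ is smooth, and that the bounds of Propositions \ref{big} and \ref{root} are equalities.

\section{Case of a partial flag variety}\label{par}

Let $Y'$ be the variety of flags $W_{m_1}\subset\cdots\subset W_{m_s}$ of $V$, where $0<m_1<\cdots<m_s<n$, and let $\pi:Y\to Y'$ be the projection. We allow $Y'=Y$. Let $X'\subset Y'$ be a Schubert variety, $X_w=\pi^{-1}(X')$, and $\HH'$ the connected component of $[X']$ in the Hilbert scheme of $Y'$.

\subsection{Proof of part (3) of the Theorem}
Since $\pi$ is faithfully flat, pulling back subschemes defines a monomorphism $\HH'\to\HH_w$. It is proper, hence a closed immersion.

Let $[Z]\in\HH_w$. The dimension of $\pi(Z)$ is the largest $d$ with $\pi^*(L)^d\cdot[Z]\neq0$, where $L$ is an ample class. It therefore equals $\dim X'$. Since $Z$ is a variety of dimension $\dim X_w$, we get $Z=\pi^{-1}(\pi(Z))$. Then $\pi(Z)$ has the class of $X'$, so it lies in $\HH'$ by Lemma \ref{fixed}. Thus the closed immersion is surjective. As $\HH_w$ is reduced, it is an isomorphism. \qed

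\subsection{Abstract deformations}
We identify $T_{[X']}\HH'$ with $\TT$, and we write $\Theta$ for the restriction to $X'$ of the tangent bundle of $Y'$.

\begin{lemma}\label{theta}
We have $H^1(X',\Theta)=0$. Moreover, $H^0(X',\Theta)$ and $\mathfrak{gl}(V)$ have the same image in $\TT$.
\end{lemma}

\begin{proof}
Let $m\leq m'$ be two of the $m_t$. By (F2), the cohomology of $\Hom(W_m,V/W_{m'})$ on $X'$ can be computed on the image $X''$ of $X'$ in the variety of flags $W_m\subset W_{m'}$. It then equals the cohomology of the globally generated line bundle $W_1^*\otimes V/W_{n-1}$ on the preimage of $X''$ in the variety of flags $W_1\subset W_m\subset W_{m'}\subset W_{n-1}$. On the latter flag variety, the sections of this line bundle come from $V^*\otimes V$. So by (F1), the bundle $\Hom(W_m,V/W_{m'})$ has no higher cohomology on $X'$, and all its sections come from $\mathfrak{gl}(V)$.

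Consider the exact sequence
$$0\to\Theta\to\bigoplus_{t=1}^{s}\Hom(W_{m_t},V/W_{m_t})\to\bigoplus_{t=1}^{s-1}\Hom(W_{m_t},V/W_{m_{t+1}})\to0.$$
On global sections, the right-hand map is induced by the surjection $\mathfrak{gl}(V)^s\to\mathfrak{gl}(V)^{s-1}$, $(\xi_t)\mapsto(\xi_t-\xi_{t+1})$. Hence $H^1(X',\Theta)=0$.

Sections of $\Theta$ of weight zero map to zero in $\TT$, which has no zero weight. Any other $T$-eigenvector has the form $(\lambda_t\xi)_t$, where $\lambda_t\in k$ and $\xi$ is an elementary matrix $e_i\mapsto e_j$. We have $\lambda_t=\lambda_{t+1}$ unless $\xi(W_{m_t})\subset W_{m_{t+1}}$ on all of $X'$. In that case, as $X'$ is irreducible, either $\xi(W_{m_t})=0$ everywhere or $e_j\in W_{m_{t+1}}$ everywhere. Then the components of $\xi$ of index at most $t$, or those of index at least $t+1$, vanish on $X'$. So $\lambda_t$ is the same for all the non-zero components, and the section is a multiple of $\xi$.
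\end{proof}

\begin{proof}[Proof of the Corollary]
Since $Y'$ is smooth, the obstruction to extending the embedding $X'\subset Y'$ along a small extension of abstract deformations lies in $H^1(X',\Theta)=0$. So the forgetful map from embedded to abstract deformations is smooth. As $\HH'$ is smooth, so is the base of the miniversal deformation of $X'$.

The tangent space of this base is the cokernel of $H^0(X',\Theta)\to\TT$. By Lemma \ref{theta}, it is the cokernel of $\mathfrak{gl}(V)\to\TT$. Under the embedding $\HH'\cong\MM_w\subset\PP$, the image of $\mathfrak{gl}(V)$ is the tangent space to the orbit $G\cdot c^0=\Fl(D;V)$. The cokernel therefore has dimension $\delta(w)-\dim\Fl(D;V)$.
\end{proof}

\end{document}
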